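# Finite-Time Linear Consensus Can Require Twice the Diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many exchanges among neighbors a linear protocol needs to compute an exact average on a graph of diameter $D$. At least $D$ exchanges are necessary and $2D$ are sufficient. The definitive consensus conjecture, according to which $D$ always suffice, is known to be false, but the worst case between these bounds has remained undetermined. We show that it is exactly $2D$ for every even $D$, and at least $2D-1$ for every odd $D$. The lower bound holds even if the weights are designed centrally and vary with time, nodes have unlimited memory, and each broadcast carries any fixed number of scalars. It extends from averaging to all transformations of bounded rank without zero entries. The proof treats part of a protocol as free coefficients and turns a span condition into a recursive certificate of infeasibility.

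***Index terms*** — Finite-time consensus, Consensus number, Graph filters, Distributed linear transformation, Lower bounds.

## I. Introduction

Agents in a network often have to agree on a quantity that none of them can observe. The basic instance is the average of the values stored at the nodes, which underlies distributed estimation and decentralized learning. Linear iterations with fixed weights approach the average asymptotically [2]. If the weights may change with time, or if nodes may combine their past values, the average can be computed exactly after finitely many exchanges [3]–[5]. This paper determines how many exchanges are needed in the worst case.

The *consensus number* of a connected graph is the least number of matrices that respect its sparsity pattern and multiply to the averaging matrix. It is at least the diameter $D$. It is at most $2D$, because one node can collect the sum and send it back. The definitive consensus conjecture [6] asserted that $D$ factors always suffice. Hendrickx, Jungers, Olshevsky and Vankeerberghen [7], in the work closest to ours, proved the conjecture for distance-regular graphs and refuted it in general. Short factorizations have since been used in decentralized optimization [8], [9], and richer graph filters (GFs) have been proposed to save exchanges [1], [10]. To our knowledge, however, no lower bound beyond $D+1$ has been proved. In particular, it was not known whether $D+O(1)$ exchanges always suffice.

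One step of our proof resembles the design principle of Segarra, Marques and Ribeiro [1]. Once the shift is fixed, a GF is linear in its coefficients. Perfect implementation, at one node or on a source–sink block, then means that a target vector lies in the column span of a known matrix [1, Secs. IV and V-B]. In [1] this principle is used to find coefficients. We use a similar span condition to rule them out: when the target is outside the span, a minor certifies this, and that minor becomes a new low-rank target for the rest of the network. Two ideas are borrowed. Counting zero patterns [11] and taking a union bound over a random graph is the method used for minrank in [12]. Lemma 2 is a version of the pinning argument for random linear systems [13].

The paper is organized as follows. Section II introduces a class of protocols that contains time-varying iterations and GFs. Section III constructs graphs of diameter two on which low-rank transformations cannot cross in three exchanges. Section IV nests such graphs so that their delays add up. Section V contains the main result, a lower bound of $2D$ exchanges for even $D$ and $2D-1$ for odd $D$, and applies it to consensus and to GFs. Section VI concludes.

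**Notation:** We write $[L]=\{1,\dots,L\}$, and $\mathbf 1$ for the all-one vector. The Cartesian product of graphs is denoted by $\square$. A random set of *density* $\rho$ contains each element independently with probability $\rho$. All vector spaces are real.

## II. Linear protocols and graph filters

Let $\mathcal G$ be a connected undirected graph with $N$ nodes, distance $d$ and diameter $D$. Node $v$ holds an input $x_v$.

### A. Protocols and chains

A *protocol of width $w$ with $T$ exchanges* stores scalars in *slots* $(v,s,\beta)$, where $v$ is a node, $0\le s\le T$ is a time and $\beta\in[w]$. Slot $(v,0,1)$ stores $x_v$, and the other slots at time $0$ store zero.

There is a *link* from $(v,s,\beta)$ to $(v',s',\beta')$ whenever $s<s'$ and $d(v,v')\le1$. The protocol assigns a real weight to every link, and each slot at a positive time stores the weighted sum over its incoming links. The output of $v$ is the content of $(v,T,1)$. Thus each node broadcasts $w$ scalars per exchange and remembers everything it has heard. The weights may depend on the whole graph.

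A *chain* is a sequence of slots joined by links. Its weight is the product of the link weights, and a single slot has weight one. We use three immediate facts.

- The $(v',v)$ entry of the implemented transformation is the total weight of the chains from $(v,0,1)$ to $(v',T,1)$.
- A chain from $(v,s,\beta)$ to $(v',s',\beta')$ exists only if $s'-s\ge d(v,v')$.
- Reversing all links and replacing each time $s$ by $T-s$ gives another protocol.

### B. Two special cases

The consensus number $c(\mathcal G)$ is the least $T$ for which

$$\mathbf A_T\cdots\mathbf A_1=\mathbf B_{\rm con}:=\mathbf 1\mathbf 1^T/N, \tag{1}$$

where each $\mathbf A_s$ vanishes at the pairs of nodes at distance two or more. Such a product is a protocol of width one.

A node-variant GF [1] has the form $\sum_{l=0}^{T}\operatorname{diag}(\mathbf c^{(l)})\mathbf S^l$, where the shift $\mathbf S$ has the same sparsity pattern. It is also a protocol of width one with $T$ exchanges: nodes broadcast the successive shifts of the input and combine them at the end. Node-invariant GFs and the edge-variant GFs of [10] are covered in the same way.

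## III. Graphs of diameter two

Consider a graph whose nodes are split into a *core* $\mathcal K$ and an independent set $\mathcal T$ of *terminals*. Let $\Gamma(t)\subseteq\mathcal K$ be the neighborhood of terminal $t$. A *one-hop kernel of order $r$* is a matrix indexed by $\mathcal T\times\mathcal T$ of the form

$$P(t',t)=\sum_{y',y\in\mathcal K}\mathbf a_{t'}(y')^T\,\mathbf M(y',y)\,\mathbf b_t(y). \tag{2}$$

Here $\mathbf a_t(y),\mathbf b_t(y)\in\mathbb R^r$ vanish unless $y\in\Gamma(t)$, and $\mathbf M(y',y)\in\mathbb R^{r\times r}$ vanishes unless $y'$ and $y$ are equal or adjacent.

These kernels describe signals that enter the core, make at most one hop, and leave. They are closed under transposition and under scaling of rows and columns. They are also closed under sums, in which case the orders add.

### A. Sampling the neighborhoods

We need two published results.

- *Zero patterns* [11]. A list of $M$ polynomials of degree at most $e$ in $p$ variables has at most $\binom{Me+p}{p}\le(Me+1)^p$ zero patterns.
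- *Bounded differences* [14]. If $g$ is a function of independent random variables, and changing the $i$-th one changes $g$ by at most $c_i$, then $\Pr(g\ge\mathbb Eg+\theta)\le\exp(-2\theta^2/\sum_i c_i^2)$.

Any $\nu$ vectors can be written as the columns of a $\nu\times\nu$ matrix, which has at most $4^\nu$ minors. By the first result, the function that gives the dimension of the span of each sublist can take at most $2^{4\nu^3}$ forms.

Let $\mathcal C=[n]$, $L=n^4$, $\rho=n^{-9/20}$ and $\sigma=n^{-2/5}$. Draw independent subsets $F_1,\dots,F_L$ of $\mathcal C$ with density $\rho$, and $Z_1,\dots,Z_L$ with density $\sigma$.

An *array* is a family of vectors $\mathbf a_j(x)\in\mathbb R^r$, for $j\in[L]$ and $x\in\mathcal C$, such that $\mathbf a_j(x)=\mathbf 0$ when $x\notin F_j$. We regard $\mathbb R^L$ as the space of functions of $j$. For $X\subseteq\mathcal C$, let $U_X\subseteq\mathbb R^L$ be the span of the functions $j\mapsto[\mathbf a_j(x)]_\beta$ with $x\in X$ and $\beta\in[r]$.

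**Lemma 1.** *Fix $r$, $R$ and $\eta>0$. With probability tending to one as $n\to\infty$, the following holds for every array and every subspace $E\subseteq\mathbb R^L$ of dimension at most $R$. For all but a fraction $\eta$ of the triples $(j,i,h)\in[L]^3$,*

$$\text{every function in } E\cap U_{F_i\cup(\mathcal C\setminus Z_h)}\text{ vanishes at } j. \tag{3}$$

*Proof:* Put $E(X)=E\cap U_{\mathcal C\setminus X}$ and $f(X)=\dim E(X)$. The function $f$ is nonincreasing, with values in $\{0,\dots,R\}$. Say that $Y$ *absorbs* $X$ if $f(Y'\cup X)=f(Y')$ for some $Y'\subseteq Y$. In that case

$$E(Y)\subseteq E(Y')=E(Y'\cup X)\subseteq E(X).$$

Every function in $E(F_j)$ vanishes at $j$, by the definition of an array. Hence (3) holds whenever $Z_h\setminus F_i$ absorbs $F_j$.

Absorption depends only on $f$, and

$$f(X)=\dim E+\dim U_{\mathcal C\setminus X}-\dim(E+U_{\mathcal C\setminus X}).$$

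So $f$ is determined by the dimensions of the spans of sublists of $\nu=nr+R$ vectors. It therefore belongs to a class of at most $2^{4\nu^3}$ nonincreasing functions that does not depend on the random sets.

Fix $f$ in this class and let $k=\lfloor\sigma/(2\rho)\rfloor$, which tends to infinity. Let $Y_l$ be the union of $l$ independent sets of density $\rho$. Since $\mathbb Ef(Y_l)$ is nonincreasing and lies in $[0,R]$, some $l<k$ satisfies $\mathbb Ef(Y_l)-\mathbb Ef(Y_{l+1})\le R/k$. For an independent set $X$ of density $\rho$, this gives

$$\Pr\big(f(Y_l\cup X)\ne f(Y_l)\big)\le R/k.$$

If $i\neq j$, then $Z_h\setminus F_i$ is independent of $F_j$ and has density $\sigma(1-\rho)\ge k\rho$ for large $n$. It can thus be coupled to contain a copy of $Y_l$, and it fails to absorb $F_j$ with probability at most $R/k$. The expected fraction of failing triples is at most $R/k+1/L$, which is below $\eta/2$ for large $n$.

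Changing one of the $2L$ random sets changes this fraction by at most $2/L$. The fraction therefore exceeds $\eta$ with probability at most $e^{-\eta^2L/16}$. Since $2^{4\nu^3}e^{-\eta^2n^4/16}\to0$, a union bound over $f$ finishes the proof. ∎

### B. Low-rank kernels are almost zero

**Proposition 1.** *For every $r\ge1$ and $0<\epsilon<1$ there is a graph $\mathcal F$, with core $\mathcal K$ and an independent set $\mathcal T$ of at least two terminals, such that:*

*a) Any two nodes, possibly equal, are joined by a walk of length at most two that contains a core node and has no interior terminal.*

*b) Every one-hop kernel of order at most $r$ and rank at most $r$ is nonzero on at most a fraction $\epsilon$ of $\mathcal T\times\mathcal T$.*

*Proof:* Set $\eta=\epsilon/40$, $k_0=\lceil3r/\eta\rceil$ and $R=4r+2k_0r$. For large $n$, we can fix sets $F_i,Z_h$ that satisfy Lemma 1 and the following three conditions:

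- $F_i\cap F_j\neq\emptyset$ for all $i,j$;
- $F_i\not\subseteq Z_h$ for all $i,h$;
- at least half of the triples $(h_1,h_2,h_3)$ satisfy $Z_{h_1}\cap Z_{h_2}\cap Z_{h_3}=\emptyset$.

Indeed, the first two conditions fail with probabilities at most $L^2e^{-\rho^2n}$ and $L^2e^{-\rho n/2}$. The expected fraction of triples with nonempty intersection is at most $3/L+n\sigma^3\to0$. We also take $n$ so large that $9/L\le\eta$.

Let $\mathcal H$ be a copy of $[L]$ disjoint from $\mathcal C$, and let $\mathcal K=\mathcal C\cup\mathcal H\cup\{z\}$. Join $z$ to every other core node, and join $x\in\mathcal C$ to $h\in\mathcal H$ when $x\notin Z_h$. The core has no other edges. The terminals are the pairs $t=(i,H)$ with $i\in[L]$, $H=(h_1,h_2,h_3)$ and $Z_{h_1}\cap Z_{h_2}\cap Z_{h_3}=\emptyset$. Their neighborhoods are

$$\Gamma(t)=F_i\cup\{h_1,h_2,h_3\}.$$

Two terminals share a neighbor in $\mathcal C$. The terminal $(i,H)$ reaches each $x\in\mathcal C$ through some $h_p$, each $h\in\mathcal H$ through $F_i\setminus Z_h$, and $z$ through $h_1$. Core nodes are joined through $z$. This proves *a)*.

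For *b)*, let $P$ be as in (2), with rank at most $r$. Extend it by zero to all indices $(i,H)\in[L]^4$. Splitting the sum according to the classes of $y'$ and $y$, in this order, gives

$$P=P_{\mathcal{CC}}+P_{\mathcal{CH}}+P_{\mathcal{HC}}+P_{\mathcal{HH}}. \tag{4}$$

Fix a triple $H'$. We view the entries in the rows $t'=(j,H')$ as functions of $j$, and we use the array $\mathbf a_j(x)=\mathbf a_{(j,H')}(x)$. Define two kinds of subspaces of $\mathbb R^L$.

- $E_0$ is spanned by the columns $P(\cdot,t)$ and by the coordinates of $j\mapsto\mathbf a_{(j,H')}(h')$ for $h'$ in $H'$. Its dimension is at most $4r$.
- $V_h$ is spanned by the $r$ coordinates of $j\mapsto\sum_{x\in\mathcal C}\mathbf a_j(x)^T\mathbf M(x,h)$. It is contained in $U_{\mathcal C\setminus Z_h}$.

Let $t=(i,H)$. The columns $P(\cdot,t)$, $P_{\mathcal{HC}}(\cdot,t)$ and $P_{\mathcal{HH}}(\cdot,t)$ lie in $E_0$, and $\mathcal C$ has no internal edges. Therefore

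$$P_{\mathcal{CC}}(\cdot,t)\in U_{F_i},\qquad P_{\mathcal{CH}}(\cdot,t)\in\sum_{p=1}^3V_{h_p},\qquad (P_{\mathcal{CC}}+P_{\mathcal{CH}})(\cdot,t)\in E_0. \tag{5}$$

The next lemma lets us separate the three spaces $V_{h_p}$.

**Lemma 2.** *There is a subspace $E\supseteq E_0$ of dimension at most $R$ such that, for all but a fraction $\eta$ of the indices $(i,h_1,h_2,h_3)$,*

$$V_{h_p}\cap\Big(E+U_{F_i}+\sum_{p'\ne p}V_{h_{p'}}\Big)\subseteq E+U_{F_i},\qquad p=1,2,3. \tag{6}$$

*Proof:* Let $i,h,g_1,g_2,\dots$ be independent and uniform on $[L]$, and set

$$\gamma(l)=\mathbb E\dim\big(V_h\cap(E_0+U_{F_i}+V_{g_1}+\dots+V_{g_l})\big).$$

This sequence is nondecreasing and lies in $[0,r]$. Hence some $l\le2k_0-2$ satisfies $\gamma(l+2)-\gamma(l)\le r/k_0\le\eta/3$. Take $E=E_0+V_{g_1}+\dots+V_{g_l}$.

For each $p$, the left side of (6) contains $V_{h_p}\cap(E+U_{F_i})$, and the expected difference between their dimensions is $\gamma(l+2)-\gamma(l)$. So the two spaces coincide for all three values of $p$ with probability at least $1-\eta$. By averaging, some fixed choice of $g_1,\dots,g_l$ achieves this bound. ∎

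Suppose that $t$ satisfies (6). By (5),

$$e:=(P_{\mathcal{CC}}+P_{\mathcal{CH}})(\cdot,t)=\xi+\mu_1+\mu_2+\mu_3,$$

with $e\in E$, $\xi\in U_{F_i}$ and $\mu_p\in V_{h_p}$. Each $\mu_p$ belongs to the left side of (6). Thus $\mu_p=e_p+\xi_p$ with $e_p\in E$ and $\xi_p\in U_{F_i}$. It follows that

$$e_p\in E\cap U_{F_i\cup(\mathcal C\setminus Z_{h_p})},\qquad e-e_1-e_2-e_3\in E\cap U_{F_i}.$$

If the three triples $(j,i,h_p)$ satisfy (3), then all four of these functions vanish at $j$, and so does $e$.

The space $E$ does not depend on $t$, so Lemma 1 applies to it. Averaging over $H'$, we find that $P_{\mathcal{CC}}+P_{\mathcal{CH}}$ vanishes outside a fraction $4\eta$ of $[L]^4\times[L]^4$. Applying the argument to the transpose gives the same bound for $P_{\mathcal{CC}}+P_{\mathcal{HC}}$.

Next fix both $H'$ and $H$, and let $E'=E_0+\sum_pV_{h_p}$. Its dimension is at most $7r\le R$. By (5), $P_{\mathcal{CC}}(\cdot,(i,H))\in E'\cap U_{F_i}$ for every $i$. This function vanishes at $j$ as soon as (3) holds for $E'$ and some triple $(j,i,h)$. Hence $P_{\mathcal{CC}}$ vanishes outside a fraction $\eta$ of the pairs.

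Finally, $P_{\mathcal{HH}}$ vanishes unless $H$ and $H'$ share an element, which happens for a fraction at most $9/L\le\eta$ of the pairs. By (4), $P$ is nonzero on a fraction at most $10\eta$ of $[L]^4\times[L]^4$. Since $|\mathcal T|\ge L^4/2$, part *b)* follows. ∎

The two parts of $\Gamma(t)$ play different roles. The large part $F_i$ brings the terminals within distance two of each other. The three nodes in $\mathcal H$ bring the terminal within distance two of $\mathcal C$, but give it only a bounded number of coefficients to use there. Nonzero entries can therefore be produced quickly, but they cannot be made consistent with a low-rank target.

## IV. Graphs of arbitrary diameter

Fix $w\ge1$ and $D=2m+\delta\ge1$, with $\delta\in\{0,1\}$. We construct graphs $\mathcal G_0,\dots,\mathcal G_m$. The graph $\mathcal G_k$ has node set $\mathcal N_k$, distance $d_k$, a *base* $\mathcal X_k\subseteq\mathcal N_k$, and equally large sets of sources $\mathcal S_k$ and sinks $\mathcal R_k$. Let $\Omega_k$ be the set of slots $(x,s,\beta)$ with $x\in\mathcal X_k$, $0\le s\le2D$ and $\beta\in[w]$.

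### A. Designing the graph

Let $\mathcal G_0$ be a single node if $\delta=0$ and a single edge if $\delta=1$. Its base is its whole node set. It has one source and one sink, at distance $\delta$.

Given $\mathcal G_{k-1}$, put $q=|\mathcal R_{k-1}||\mathcal S_{k-1}|$. Let $J$ be the number of monomials of degree at most $q$ in $(|\Omega_{k-1}|+w)|\mathcal S_{k-1}|$ variables. Take the graph $\mathcal F$ of Proposition 1 with

$$r=qJ|\Omega_{k-1}|^3,\qquad\epsilon=4^{-J}/40. \tag{7}$$

Choose disjoint sets $\mathcal A,\mathcal A'\subseteq\mathcal T$ of equal size, each containing at least a third of the terminals. Define $\mathcal G_k$ as the subgraph of $\mathcal F\,\square\,\mathcal G_{k-1}$ induced on

$$\mathcal N_k=(\mathcal T\times\mathcal N_{k-1})\cup(\mathcal K\times\mathcal X_{k-1}),$$

and set

$$\mathcal X_k=\mathcal K\times\mathcal X_{k-1},\qquad\mathcal S_k=\mathcal A\times\mathcal S_{k-1},\qquad\mathcal R_k=\mathcal A'\times\mathcal R_{k-1}.$$

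Thus each terminal $t$ carries a copy of $\mathcal G_{k-1}$. The only edges leaving this copy join $(t,x)$ to $(y,x)$, with $x\in\mathcal X_{k-1}$ and $y\in\Gamma(t)$. Since $\mathcal G_k$ is a subgraph of the product,

$$d_k\big((y,v),(y',v')\big)\ge d_{\mathcal F}(y,y')+d_{k-1}(v,v'). \tag{8}$$

**Proposition 2.** *The graph $\mathcal G_k$ has diameter $2k+\delta$.*

*Proof:* Distinct terminals are at distance two, so the lower bound follows from (8) by induction.

For the upper bound, we show that any two nodes are joined by a walk of length at most $2k+\delta$ whose positions in the base form a nonempty interval. This is clear for $k=0$.

Given $(y,v)$ and $(y',v')$, take such a walk $\pi$ from $v$ to $v'$ in $\mathcal G_{k-1}$. Let $x$ and $x'$ be its first and last base nodes. Take also the walk $\pi'$ from $y$ to $y'$ given by Proposition 1.*a)*. Then proceed as follows:

1. Follow $\pi$ to $x$ in the second coordinate.
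2. Follow $\pi'$ to its first core node in the first coordinate.
3. Follow $\pi$ from $x$ to $x'$.
4. Complete $\pi'$.
5. Complete $\pi$.

If $y\in\mathcal K$, then $v=x$ and the first stage is empty. Likewise, the last stage is empty if $y'\in\mathcal K$. The walk therefore stays in $\mathcal N_k$. It has at most two more edges than $\pi$, and its positions in $\mathcal X_k$ form a nonempty interval. ∎

### B. Obstruction to perfect implementation

Given any link weights on $\mathcal G_k$ up to time $2D$, the associated *entry matrix* $\mathbf Y$ has rows indexed by $\Omega_k$ and columns indexed by nodes. Its entry $Y_{\omega v}$ is the total weight of the chains from $(v,0,1)$ to $\omega$ whose only base slot is $\omega$.

For slots $\omega=(x,s,\beta)$ and $\omega'=(x',s',\beta')$ in $\Omega_k$, put

$$\ell_k(\omega',\omega)=s+s'+d_k(x,x').$$

Call the pair *short* if $\ell_k(\omega',\omega)<4k+\delta$, and *long* otherwise.

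**Proposition 3.** *Let $\mathbf Y$ and $\mathbf Y'$ be entry matrices of $\mathcal G_k$, restricted to the columns in $\mathcal S_k$ and $\mathcal R_k$, respectively. Let $\mathbf M\in\mathbb R^{\Omega_k\times\Omega_k}$ vanish on all long pairs. Then $\mathbf B=\mathbf Y'^T\mathbf M\mathbf Y$ has a zero entry or has rank greater than $w$.*

*Proof:* We use induction on $k$. For $k=0$, the matrix $\mathbf B$ consists of the single entry of $\mathbf M$ indexed by the initial slots of the sink and the source. This pair is long, so $\mathbf B=0$.

Let $k\ge1$, and suppose that $\mathbf B$ has rank at most $w$ and no zero entry. For $t\in\mathcal A$ and $t'\in\mathcal A'$, let $\mathbf B(t',t)$ be its block indexed by $\{t'\}\times\mathcal R_{k-1}$ and $\{t\}\times\mathcal S_{k-1}$. We identify $\Omega_k$ with $\mathcal K\times\Omega_{k-1}$.

*Step 1: Reduction to the copies.* A chain that starts in the copy of $t$ must visit $\{t\}\times\mathcal X_{k-1}$ before it reaches $\mathcal X_k$. Split it at the first such visit. The columns of $\mathbf Y$ that belong to $t$ then factor as $\mathbf W_t\mathbf Y_t$, where $\mathbf Y_t$ is an entry matrix of $\mathcal G_{k-1}$ restricted to $\mathcal S_{k-1}$.

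The entry of $\mathbf W_t$ in row $(y,\tilde\omega)$ and column $\omega$ is the total weight of the chains from $(t,\omega)$ to $(y,\tilde\omega)$ with no earlier slot over $\mathcal X_k$. Write $\omega=(x,s,\beta)$ and $\tilde\omega=(\tilde x,\tilde s,\tilde\beta)$. This entry vanishes unless

$$y\in\Gamma(t)\quad\text{and}\quad\tilde s\ge s+1+d_{k-1}(x,\tilde x). \tag{9}$$

Factoring $\mathbf Y'$ in the same way gives

$$\mathbf B(t',t)=\mathbf Y_{t'}'^T\,\mathbf N(t',t)\,\mathbf Y_t,\qquad\mathbf N(t',t):=\mathbf W_{t'}'^T\mathbf M\mathbf W_t. \tag{10}$$

Consider a nonzero term of $[\mathbf N(t',t)]_{\omega'\omega}$, with intermediate indices $(y',\tilde\omega')$ and $(y,\tilde\omega)$. By (8), (9) and the triangle inequality,

$$4k+\delta-1\ \ge\ \ell_k\big((y',\tilde\omega'),(y,\tilde\omega)\big)\ \ge\ \ell_{k-1}(\omega',\omega)+2+d_{\mathcal F}(y,y').$$

If $(\omega',\omega)$ is long in $\mathcal G_{k-1}$, this forces $d_{\mathcal F}(y,y')\le1$. Hence, for each long pair, $(t',t)\mapsto[\mathbf N(t',t)]_{\omega'\omega}$ is the restriction to $\mathcal A'\times\mathcal A$ of a one-hop kernel of order $|\Omega_{k-1}|$.

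*Step 2: The span condition.* We treat the short entries of $\mathbf N(t',t)$ as filter coefficients and collect them in a vector $\mathbf c$. Vectorizing (10) yields

$$\mathbf b=\boldsymbol\Theta\mathbf c+\mathbf f,\qquad\mathbf b:=\operatorname{vec}\mathbf B(t',t), \tag{11}$$

where $\mathbf f$ is the contribution of the long entries. The matrix $\boldsymbol\Theta$ has $q$ rows and one column for each short pair, with entries $[\mathbf Y'_{t'}]_{\omega'v'}[\mathbf Y_t]_{\omega v}$. All quantities in (11) depend on $(t',t)$.

The block $\mathbf B(t',t)$ has rank at most $w$ and no zero entry. By the induction hypothesis, it cannot be obtained from coefficients on short pairs alone. Thus

$$\mathbf b\notin\operatorname{range}(\boldsymbol\Theta)\quad\text{for every }(t',t)\in\mathcal A'\times\mathcal A. \tag{12}$$

*Step 3: A common certificate.* Factor $\mathbf B=\mathbf L'^T\mathbf L$, where both factors have $w$ rows. Let $\mathbf L_t$ and $\mathbf L'_{t'}$ be the blocks of columns that belong to $t$ and $t'$. Let $\boldsymbol\psi_t\in\mathbb R^J$ list the monomials of degree at most $q$ in the entries of $\mathbf Y_t$ and $\mathbf L_t$. Define $\boldsymbol\phi_{t'}$ in the same way from $\mathbf Y'_{t'}$ and $\mathbf L'_{t'}$. Every minor of $[\boldsymbol\Theta\ \ \mathbf b]$ is then a fixed bilinear form in $(\boldsymbol\phi_{t'},\boldsymbol\psi_t)$.

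Start with $A=\mathcal A$. Whenever a linear function of $\boldsymbol\psi_t$ vanishes on more than half of $A$ but not on all of it, replace $A$ by its zero set within $A$. Each replacement lowers the dimension of the span of $\{\boldsymbol\psi_t:t\in A\}$, so there are at most $J$ replacements. In the end $|A|\ge2^{-J}|\mathcal A|$, and every linear function of $\boldsymbol\psi_t$ is either zero on $A$ or nonzero on at least half of $A$.

Construct $A'\subseteq\mathcal A'$ likewise. Varying first $t$ and then $t'$ shows that a bilinear form that is nonzero somewhere on $A'\times A$ is nonzero on at least a quarter of it.

Let $\varrho$ be the maximum rank of $\boldsymbol\Theta$ on $A'\times A$. By (12), at a maximizing pair some minor of $[\boldsymbol\Theta\ \ \mathbf b]$ of size $\varrho+1$ is nonzero, and it must use the last column. Call this minor $\Delta(t',t)$, and extend it by zero outside $A'\times A$. As a matrix indexed by $\mathcal T\times\mathcal T$, it has rank at most $J\le r$. The fraction of its entries that are nonzero is at least

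$$\frac14\Big(\frac{2^{-J}}3\Big)^2=\frac{4^{-J}}{36}>\epsilon. \tag{13}$$

*Step 4: The certificate is a one-hop kernel.* All minors of $\boldsymbol\Theta$ of size $\varrho+1$ vanish on $A'\times A$. By (11), we may therefore replace $\mathbf b$ by $\mathbf f$ in $\Delta$ without changing its value there.

Expand the resulting determinant along its last column. There are at most $q$ terms. Each cofactor is a sum of at most $J$ products of a function of $t'$ and a function of $t$. Each entry of $\mathbf f$ is a sum of at most $|\Omega_{k-1}|^2$ terms

$$[\mathbf Y'_{t'}]_{\omega'v'}\,[\mathbf N(t',t)]_{\omega'\omega}\,[\mathbf Y_t]_{\omega v}$$

over long pairs. By Step 1, these terms are one-hop kernels of order $|\Omega_{k-1}|$. Extension by zero is a scaling of rows and columns, so $\Delta$ is a one-hop kernel of order at most $qJ|\Omega_{k-1}|^3=r$. Together with (13), this contradicts Proposition 1.*b)*. ∎

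The order in which the graphs are chosen matters. The graph $\mathcal F$ is selected after $\mathcal G_{k-1}$, so the multiplexing that a copy of $\mathcal G_{k-1}$ can offer is absorbed by the parameter $r$. In the other direction, the induction hypothesis permits arbitrary coefficients on short pairs, so the large capacity of $\mathcal F$ is of no help inside the copies. Each level consequently adds two to the diameter and four to the number of exchanges.

## V. Implementation in minimum time

We can now state the main result.

**Proposition 4.** *For all $D,w\ge1$ there is a connected graph of diameter $D$ with the following property. Every protocol of width $w$ that implements a transformation of rank at most $w$ without zero entries uses at least $2D$ exchanges if $D$ is even, and at least $2D-1$ exchanges if $D$ is odd.*

*Proof:* Take $\mathcal G_m$, which has diameter $D$ by Proposition 2. Suppose that such a protocol uses $T<2D-\delta=4m+\delta$ exchanges. Give weight zero to the links that end after time $T$.

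Every chain from a source to a sink visits the base. For $m=0$ this is immediate. For $m\ge1$ it holds because sources and sinks lie in different copies of $\mathcal G_{m-1}$.

Split each such chain at its first and last base slots. The block of the implemented transformation indexed by $\mathcal R_m\times\mathcal S_m$ then equals $\mathbf Y'^T\mathbf M\mathbf Y$. Here $\mathbf Y$ and $\mathbf Y'$ are the restricted entry matrices of the protocol and of its reversal. The entry of $\mathbf M$ in row $(x',s',\beta')$ and column $(x,s,\beta)$ is the total weight of the chains from $(x,s,\beta)$ to $(x',T-s',\beta')$, taken to be zero if $s'>T$.

This entry can be nonzero only if $s+s'+d_m(x,x')\le T$. So $\mathbf M$ vanishes on long pairs. By Proposition 3, the block has a zero entry or has rank greater than $w$, which is a contradiction. ∎

### A. Finite-time average consensus

**Corollary 1.** *The largest consensus number of a connected graph of diameter $D$ is exactly $2D$ when $D$ is even, and is $2D-1$ or $2D$ when $D$ is odd. In particular, no bound of the form $c(\mathcal G)\le\alpha D+O(1)$ holds with $\alpha<2$.*

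*Proof:* The matrix $\mathbf B_{\rm con}$ has rank one and no zero entry, so the lower bound is Proposition 4 with $w=1$.

The upper bound is known [7], and we recall its proof. Take a breadth-first spanning tree, of depth $e\le D$. In exchange $s\le e$, each node at depth $e-s$ adds the values of its children to its own, and the root finally divides by $N$. In each of the next $e$ exchanges, every other node copies the value of its parent. ∎

On the graphs of even diameter in Proposition 4, collecting the sum at one node and sending it back is therefore optimal among all protocols of width $w$.

### B. Graph filters

**Corollary 2.** *For every even $D$ there is a graph of diameter $D$ on which, for every choice of the shift and of the coefficients, a node-invariant, node-variant or edge-variant GF equal to a rank-one matrix without zero entries has degree at least $2D$.*

*Proof:* A GF of degree $T$ is a protocol of width one with $T$ exchanges, so Proposition 4 applies. ∎

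Proposition 3 of [1] constructs a shift that implements such a transformation on any connected graph. Corollary 2 shows that, in the worst case, no design of the shift can bring the degree below twice the diameter.

**Remark 1.** Both restrictions in Proposition 4 are needed. With adjacency matrix $\mathbf A$, the transformation $(\mathbf I+\mathbf A)^D$ has no zero entry and takes $D$ exchanges, so the rank must be bounded. With width $N$, flooding computes any transformation in $D$ exchanges, so the graph must depend on $w$. The result concerns exact computation with broadcast messages. It does not cover approximate averaging, or protocols that send different messages to different neighbors. The graphs are obtained by a probabilistic argument, and each level is at least exponentially larger than the base of the previous one.

## VI. Conclusions

The worst-case ratio between the consensus number and the diameter is exactly two, and it is attained at every even diameter. The same bound holds with unlimited memory and messages of any fixed size, and for all transformations of bounded rank without zero entries. The proof rests on two facts. There are graphs of diameter two whose low-rank one-hop kernels are almost zero, and the failure of a span condition produces a kernel of exactly that kind. For odd $D\ge3$, a gap of one exchange remains. It is also open how small the extremal graphs can be.
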